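# Sharp conditional decoupling of random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb Z^d$, $d\ge3$, be a finite set of diameter $r$. Condition on the random interlacement at level $u$ in the whole exterior region at distance at least $s$ from $A$. We prove that the configuration in $A$ can then be sandwiched between unconditioned interlacements at levels $(1\pm\varepsilon)u$, with error at most $C(1+r/s)\exp(-c\varepsilon^2us^{d-2})$. The previous theorem, due to Alves and Popov, covered balls and smoothed cubes, lost a power of $s/r$ in the exponent, and required $s$ to exceed a power of $r$. We also prove a lower bound of the same exponential form for every connected $A$. In particular, for fixed $u$ and fixed small $\varepsilon$, the smallest buffer that allows conditional decoupling has width of order $(\log r)^{1/(d-2)}$.

## 1. Introduction

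Let $d\ge3$. The random interlacement $\omega^u$ at level $u>0$ is a Poisson process of doubly infinite trajectories on $\mathbb Z^d$ [S]. Its trace $\mathcal I^u$ satisfies $\mathbb P[\mathcal I^u\cap K=\emptyset]=e^{-u\operatorname{cap}K}$ for finite $K$.

Distances and diameters are taken in the sup norm, and $Q(x,k)=\{y\in\mathbb Z^d:|y-x|\le k\}$. Paths and connectivity are nearest-neighbour. Constants $c,C>0$ may change from line to line and depend only on $d$, unless stated otherwise.

### 1.1 Previous results

Popov and Teixeira [PT] proved an unconditional decoupling inequality. If $f_1,f_2$ are increasing $[0,1]$-valued functions of the trace on two sets at distance $s$, the smaller of which has diameter $r$, then
$$\mathbb E^u[f_1f_2]\le \mathbb E^{(1+\varepsilon)u}[f_1]\,\mathbb E^{(1+\varepsilon)u}[f_2]+C(r+s)^de^{-c\varepsilon^2us^{d-2}}. \tag{1.1}$$
This does not control the law in one set given the exact configuration in the other.

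Alves and Popov [AP, Theorem 2.1] obtained such control when $A$ is a Euclidean ball or a smoothed cube of size $r$. Condition on the trace at distance at least of order $s$ from $A$. Then, outside an exceptional event, the conditional expectation of an increasing function of $\mathcal I^u\cap A$ lies between its expectations at levels $(1\pm\varepsilon)u$, up to an error. In the table, the error bound also bounds the probability of the exceptional event.

| | Set $A$ | Range | Error |
|---|---|---|---|
| [AP] | ball | $r\asymp s^b$, $1\le b<\frac{2d-2}{d}$ | $C\exp(-c\varepsilon^2us^{d-2}(s/r)^{d})$ |
| [AP] | smoothed cube | $r\asymp s^b$, $1\le b<\frac{4d-4}{3d-2}$ | $C\exp(-c\varepsilon^2us^{d-2}(s/r)^{3d-2})$ |
| This paper | any finite set | all $r$, all $s\ge20$ | $C(1+r/s)\exp(-c\varepsilon^2us^{d-2})$ |

Alves and Popov noted that their error is much worse than that of (1.1). They suggested, by comparison with the Gaussian free field [PR], that it could be substantially improved.

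To my knowledge their exponents have remained the best known. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira adapted the result in their proof of sharpness of the phase transition [D1, §2], [D2, §7]. They point out in [D1, §1.2] that the available conditional decoupling results need a buffer of polynomial width. The inequality of [BGP] applies to arbitrary functions without sprinkling, but it has a polynomial error and needs $s\ge Cr$.

### 1.2 New results

For a finite nonempty set $A$ and an integer $s\ge1$, let
$$B=B_s(A)=\text{the infinite connected component of }\{x:\operatorname{dist}(x,A)\ge s\}.$$
This set has finite complement. By a separating hyperplane argument, it contains every point at distance at least $s$ from the convex hull of $A$. Let $N_s(A)$ be the least number of balls $Q(x,s)$ needed to cover $A$.

A *fragment* of a trajectory in a set $K$ is a maximal subpath contained in $K$, taken modulo time shift and time reversal. Let $\omega^u_K$ be the multiset of all fragments in $K$ of the trajectories of $\omega^u$. It determines $\mathcal I^u\cap K$ and the number of visits to each site and each unoriented edge of $K$. Multisets are identified with counting measures and ordered accordingly.

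**Theorem 1.** Let $A\subset\mathbb Z^d$ be finite and nonempty. Let $s\ge20$, $u>0$, $0<\varepsilon\le1/2$ and $B=B_s(A)$. On an extension of the probability space there are random multisets $\omega_A^-$ and $\omega_A^+$ such that:

1. $\omega_A^\pm$ has the law of $\omega_A^{(1\pm\varepsilon)u}$;
2. the pair $(\omega_A^-,\omega_A^+)$ is independent of $\omega^u_B$;
3. $\mathbb P[\omega_A^-\le\omega_A^u\le\omega_A^+]\ge1-CN_s(A)\,e^{-c\varepsilon^2us^{d-2}}$.

If $r=\operatorname{diam}A$, then $N_s(A)\le(1+r/s)^d$. A probability is at most its $d$-th root. So, after changing $c$ and $C$, one may replace $N_s(A)$ by $1+r/s$, here and in the next statement.

**Corollary 2.** In the same setting, let $\mathcal H$ be any sub-$\sigma$-field of $\sigma(\omega_B^u)$, for example $\sigma(\mathcal I^u\cap A_3)$ with $A_3\subset B$. Put $\delta=CN_s(A)e^{-c\varepsilon^2us^{d-2}}$. There is $\mathcal G\in\mathcal H$ with $\mathbb P[\mathcal G]\ge1-\delta$ such that, for every increasing $[0,1]$-valued $f$, almost surely on $\mathcal G$,
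$$\mathbb Ef(\omega_A^{(1-\varepsilon)u})-\delta\ \le\ \mathbb E[f(\omega_A^u)\mid\mathcal H]\ \le\ \mathbb Ef(\omega_A^{(1+\varepsilon)u})+\delta .$$

The sets $A_1,A_2$ of [AP] satisfy $A_2\subset B_{s'}(A_1)$ with $s'=\lfloor2s/\sqrt d\rfloor$. Corollary 2 therefore strengthens [AP, Theorem 2.1], and it attains the exponent of the unconditional inequality (1.1). For a cube in $\mathbb Z^3$, the required buffer drops from more than $r^{7/8}$ to order $\log r$.

The exponent cannot be improved, even if one conditions only on the trace and tests only single sites. Define
$$D=\max_{x\in A}\Big(\mathbb P[x\in\mathcal I^{(1-\varepsilon)u}]-\mathbb P[x\in\mathcal I^u\mid\mathcal I^u\cap B]\Big)_+ .$$
In any coupling with properties 1 and 2 of Theorem 1, the sandwich fails with probability at least $\mathbb ED$. Any $\delta$ for which the conclusion of Corollary 2 holds satisfies $2\delta\ge\mathbb ED$.

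**Theorem 3.** There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Let $A$ be a finite connected set of diameter $r$, and let $s\ge20$, $0<\varepsilon\le\varepsilon_0$ and $0<u\le u_0$. Then, with constants depending only on $d$ and $u_0$,
$$c(\varepsilon u)^2\min\Big\{1,\big(1+\tfrac rs\big)e^{-C\varepsilon^2us^{d-2}}\Big\}\ \le\ \mathbb ED\ \le\ C\big(1+\tfrac rs\big)e^{-c\varepsilon^2us^{d-2}}.$$

Fix $u$ and $\varepsilon\le\varepsilon_0$, and let $r\to\infty$. The error tends to zero if $\varepsilon^2us^{d-2}\ge C\log r$. It stays bounded away from zero if $\varepsilon^2us^{d-2}\le c\log r$.

### 1.3 Method and scope

The proof in [AP] conditions on the two endpoints of every excursion, including which endpoint is paired with which. Informally, their exponent for the ball counts the excursions joining two given patches of size $s$ on opposite sides.

We forget the pairing and the orientation, and compare the resulting multiset of excursions with a Poisson process. Inserting one excursion forces the insertion of two independent half-infinite walks, or *arms*, which may start far apart. The main new step (Section 3) shows that this hardly changes the law. Its error is only linear in the length of a chain of balls joining the two starting points. Section 4 turns this estimate into a coupling.

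Two limits on the scope should be noted.

- We condition on the exterior region $B$, and not on cavities enclosed by $A$. The setting of [AP] has no such cavities.
- We make no claim about the variants in [AP] that condition on the pairing or use sprinkling much larger than $u$.

## 2. Preliminaries

Let $P_x$ be the law of simple random walk $X$ from $x$, and $g$ its Green function. Write $H_K=\inf\{t\ge0:X_t\in K\}$ and $\tilde H_K=\inf\{t\ge1:X_t\in K\}$. For $x\in K$ put $e_K(x)=P_x[\tilde H_K=\infty]$, so that $\operatorname{cap}K=\sum_{x\in K}e_K(x)$. Let $p=\operatorname{cap}\{0\}$. We use the following standard facts.

**(F1)** [S, Theorem 1.1] The intensity of $\omega^u$ is $u\nu$, where $\nu$ is described as follows. Parametrize the trajectories hitting a finite set $K$ from their first visit to $K$. Their backward and forward parts then have measure $\sum_{x\in K}e_K(x)\,P_x[\,\cdot\mid\tilde H_K=\infty]\otimes P_x$.

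**(F2)** [LL, §4.3] $g(x,y)\asymp(1+|x-y|)^{2-d}$.

**(F3)** (Harnack inequality, [LL, Theorem 6.3.9].) Let $k\ge1$. If $h\ge0$ on $Q(a,2k+1)$ and $h$ is harmonic on $Q(a,2k)$, then $h(x)\le Ch(y)$ for all $x,y\in Q(a,k)$.

**(F4)** [DP], [T] Let $K$ be finite and connected. Consider the points outside $K$ that are adjacent to $K$ and joined to infinity by a path avoiding $K$. They form a $*$-connected set, that is, a set connected by steps of sup norm one.

We also use the Mecke formula and the generating functional of a Poisson process [LP].

**Lemma 4.** For every finite path $\gamma=(\gamma_0,\dots,\gamma_k)$, $k\ge0$, and every measurable $h\ge0$,
$$\int\nu(dw)\sum_{t\in\mathbb Z}\mathbf 1\{(w_t,\dots,w_{t+k})=\gamma\}\,h\big((w_{t-j})_{j\ge0},(w_{t+k+j})_{j\ge0}\big)=(2d)^{-k}\int h\,d(P_{\gamma_0}\otimes P_{\gamma_k}).$$

*Proof.* Let $k=0$ and $x=\gamma_0$. A walk from $x$ makes exactly $i$ loops at $x$ with probability $p(1-p)^i$, and then follows an independent escape path. The loops are i.i.d., and their law is invariant under reversal.

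By (F1) with $K=\{x\}$, the trajectories that visit $x$ and make exactly $i+j$ loops there have mass $p(1-p)^i\cdot p(1-p)^j$. They consist of these loops and two independent escape paths. Cutting after the $i$-th loop and summing over $i,j\ge0$ gives $P_x\otimes P_x$. The case $k\ge1$ follows from the Markov property of the forward walk. ∎

## 3. Adding two arms to a compound Poisson law

Let $(\mathbb M,+)$ be a commutative monoid with measurable addition. The finite signed measures on $\mathbb M$ form a commutative unital Banach algebra under convolution, with the total variation norm $\|\cdot\|$. **Products and powers of measures on $\mathbb M$ always mean convolutions.** Entire functions of measures are defined by their power series. We write $f\cdot\Lambda$ for the measure with density $f$ with respect to $\Lambda$. Constants in this section are absolute.

Let $(\xi_i)$ be a Poisson process on $\mathbb M$ with finite intensity $\Lambda$, and let $\Gamma$ be the law of $\Xi=\sum_i\xi_i$. For an integrable function $G$ of the process, let $\Gamma[G]$ be the signed measure $\mathbb E[G;\ \Xi\in\cdot\,]$. Expanding in the number of points gives, for $f\in L^1(\Lambda)$,
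$$\Gamma\Big[\sum_if(\xi_i)\Big]=(f\cdot\Lambda)\,\Gamma,\qquad \Gamma\Big[\prod_i(1+f(\xi_i))\Big]=e^{f\cdot\Lambda}\,\Gamma. \tag{3.1}$$

Let $\theta>0$. Call a probability measure $\tau$ on $\mathbb M$ **$\theta$-regular** if $\tau^2=f\cdot\Lambda$ for some $f\ge0$ with
$$\int f^k\,d\Lambda\le k!\,\theta^{1-k}\qquad\text{for all }k\ge2. \tag{3.2}$$
Necessarily $\int f\,d\Lambda=1$.

**Proposition 5.** Let $\tau_0,\dots,\tau_n$, $n\ge1$, be probability measures on $\mathbb M$. Suppose that every convex combination of two consecutive ones is $\theta$-regular, and that $\tau_0\tau_n\Gamma$ has a density $\rho$ with respect to $\Gamma$. Then, for $0<\varepsilon\le1$,
$$\int(|\rho-1|-\varepsilon)_+\,d\Gamma\le\frac{Cn}{\varepsilon\theta}\,e^{-c\varepsilon^2\theta}.$$

The important point is that $n$ does not enter the exponent. We will approximate $\tau\Gamma$ by $\operatorname{erf}(\sqrt T\tau)\Gamma$, where
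$$T=\theta/100,\qquad \operatorname{erf}(z)=\frac2{\sqrt\pi}\int_0^ze^{-v^2}dv .$$
The approximating measure turns out to change by an exponentially small amount along each link of the chain.

**Lemma 6.** Let $\tau$ be $\theta$-regular, and write $f_i=f(\xi_i)$. Set
$$S=\sum_if_i,\qquad W_t=\prod_i(1-tf_i),\qquad G=\frac1{\sqrt\pi}\int_0^TW_t\,\frac{dt}{\sqrt t}.$$
Then $\mathbb EW_t^2\le e^{-t}$ for $0\le t\le T$. Moreover, for $0<\varepsilon\le1$,
$$\mathbb E(|S-1|-\varepsilon)_++\mathbb E(|G-1|-\varepsilon)_+\le\frac C{\varepsilon\theta}e^{-c\varepsilon^2\theta}.$$

*Proof.* By (3.2), for $t\le T$,
$$\mathbb EW_t^2=\exp\Big(-2t+t^2\int f^2d\Lambda\Big)\le e^{-t}.$$
Minkowski's inequality then gives $\mathbb EG^2\le2$.

*Tail bounds.* For $|t|\le\theta/2$, (3.2) gives
$$\log\mathbb Ee^{t(S-1)}=\int(e^{tf}-1-tf)\,d\Lambda\le2t^2/\theta.$$
Apply $y_+\le e^{ty}/t$ with $t=\varepsilon\theta/4$ and $y=\pm(S-1)-\varepsilon$. This yields
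$$\mathbb E(|S-1|-\varepsilon)_+\le\frac8{\varepsilon\theta}e^{-\varepsilon^2\theta/8}.$$
Again by (3.2),
$$\mathbb E(\max_if_i-\varepsilon)_+\le\int(f-\varepsilon)_+\,d\Lambda\le\frac{e^{-\varepsilon\theta/2}}\varepsilon\int f^2e^{\theta f/2}\,d\Lambda\le\frac{16}{\varepsilon\theta}e^{-\varepsilon\theta/2}.$$
Hence $Y=\max\{|S-1|,\max_if_i\}$ satisfies
$$\mathbb E(Y-\varepsilon)_+\le\frac{24}{\varepsilon\theta}e^{-\varepsilon^2\theta/8}\qquad(0<\varepsilon\le1). \tag{3.3}$$
Next, $S'=\sum_if_i\mathbf 1\{f_i>1/T\}$ satisfies
$$\log\mathbb Ee^{\theta S'/2}\le T\int f(e^{\theta f/2}-1)\,d\Lambda\le T\sum_{k\ge1}(k+1)2^{-k}=3T.$$
So $\mathbb P[S'>1/8]\le e^{3T-\theta/16}\le e^{-\theta/32}$. Together with (3.3) at $\varepsilon=1/8$, this shows that the event
$$\mathcal E=\{Y\le1/4,\ S'\le1/8\}$$
has $\mathbb P[\mathcal E^c]\le Ce^{-c\theta}$.

*The product on $\mathcal E$.* Let $t\le T$. We have $|1-tf_i|\le e^{-tf_i}$ when $f_i\le1/T$, and $|1-tf_i|\le e^{tf_i}$ always. Thus
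$$|W_t|\le e^{-t(S-2S')}\le e^{-t/2}.$$
If $tY>1/2$, it follows that $|W_t-e^{-t}|\le4tYe^{-t/2}$.

If $tY\le1/2$, use $e^{-x-x^2}\le1-x\le e^{-x}$ on $[0,1/2]$ and $\sum_if_i^2\le YS\le2Y$. These give $|W_t-e^{-tS}|\le2t^2Ye^{-t/2}$. Also $|e^{-tS}-e^{-t}|\le tYe^{-t/2}$. In both cases,
$$|W_t-e^{-t}|\le4Y(t+t^2)e^{-t/2}.$$
Since $\int_0^\infty e^{-t}t^{-1/2}dt=\sqrt\pi$, we obtain $|G-1|\le C_0Y+e^{-T}$ on $\mathcal E$, for some $C_0\ge1$.

Using Cauchy–Schwarz on $\mathcal E^c$, we conclude that
$$\mathbb E(|G-1|-\varepsilon)_+\le C_0\,\mathbb E(Y-\varepsilon/C_0)_++e^{-T}+(1+\sqrt2)\,\mathbb P[\mathcal E^c]^{1/2}.$$
The lemma follows from (3.3) and $e^{-c\theta}\le C\theta^{-1}e^{-c\theta/2}$. ∎

*Proof of Proposition 5.* For $\theta$-regular $\tau$, put $O(\tau)=\operatorname{erf}(\sqrt T\tau)\,\Gamma$. By (3.1),
$$\tau^2\Gamma=\Gamma[S],\qquad e^{-t\tau^2}\Gamma=\Gamma[W_t].$$
Comparing power series and then using Fubini's theorem gives
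$$O(\tau)=\frac1{\sqrt\pi}\int_0^T\tau e^{-t\tau^2}\Gamma\,\frac{dt}{\sqrt t}=\tau\,\Gamma[G]. \tag{3.4}$$

Fix $i$, and let $\sigma_v=(1-v)\tau_{i-1}+v\tau_i$ for $v\in[0,1]$. The algebra is commutative, so
$$\frac d{dv}O(\sigma_v)=\frac{2\sqrt T}{\sqrt\pi}\,(\tau_i-\tau_{i-1})\,e^{-T\sigma_v^2}\,\Gamma .$$
Lemma 6, applied to $\sigma_v$, gives $\|e^{-T\sigma_v^2}\Gamma\|\le\mathbb E|W_T|\le e^{-T/2}$. Integrating over $v$ and summing over $i$, we get
$$\|O(\tau_n)-O(\tau_0)\|\le4n\sqrt T\,e^{-T/2}. \tag{3.5}$$

Let $\kappa=\varepsilon/5$, and let $h:\mathbb M\to[0,1]$ be measurable. For any probability measure $\sigma$ and any integrable function $Z$ of the Poisson process,
$$\big|(\sigma\Gamma[Z])(h)-(\sigma\Gamma)(h)\big|\le\kappa\,(\sigma\Gamma)(h)+\mathbb E(|Z-1|-\kappa)_+ . \tag{3.6}$$
Indeed, the left side equals $|\mathbb E[(Z-1)\int h(\Xi+\xi)\,\sigma(d\xi)]|$.

Write $a=(\tau_0\tau_n\Gamma)(h)$, $b=(\tau_0^2\Gamma)(h)$ and $q=\Gamma(h)$. Let $\delta=\frac C{\varepsilon\theta}e^{-c\varepsilon^2\theta}$ with suitable constants. By (3.4)–(3.6) and Lemma 6,
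$$\begin{aligned}
|a-(\tau_0O(\tau_n))(h)|&\le\kappa a+\delta,\\
|(\tau_0O(\tau_n))(h)-(\tau_0O(\tau_0))(h)|&\le n\delta,\\
|(\tau_0O(\tau_0))(h)-b|&\le\kappa b+\delta,\\
|b-q|&\le\kappa q+\delta .
\end{aligned}$$
Add these four inequalities, and use $b\le2q+\delta$ and $a\le q+|a-q|$. The result is $(1-\kappa)|a-q|\le4\kappa q+(n+4)\delta$, and so
$$|a-q|\le\varepsilon q+7n\delta.$$
Taking $h=\mathbf 1\{\rho>1+\varepsilon\}$ and then $h=\mathbf 1\{\rho<1-\varepsilon\}$ finishes the proof. ∎

## 4. A conditional Poisson sandwich

The function $\rho_z$ below is a conditional Papangelou intensity. It is classical that deterministic bounds on this intensity give Poisson domination [GK]. We need a version in which the bounds may fail with small probability.

The proof uses Poisson embedding [BM], [LO], and the fact that the sequential intensity is a conditional expectation of the Papangelou intensity (see [FPT]). We give the details.

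Let $\Sigma$ be a countable set and $\lambda$ a finite measure on $\Sigma$ with positive weights. For a point process $\Pi$ on $\Sigma\times\mathbb R_+$, write $\Pi^v=\Pi(\cdot\times[0,v])$.

**Lemma 7.** Let $\eta$ be a random finite counting measure on $\Sigma$, and let $\beta$ be a random element. Suppose there are functions $\rho_z\ge0$ such that, for all $z\in\Sigma$ and measurable $h\ge0$,
$$\mathbb E[\eta(z)\,h(\eta-\delta_z,\beta)]=\lambda(z)\,\mathbb E[\rho_z(\eta,\beta)\,h(\eta,\beta)]. \tag{4.1}$$
Let $0<\varepsilon\le1/2$ and $R=\sup_z(|\rho_z(\eta,\beta)-1|-\varepsilon)_+$. Then, on an extension of the probability space, there is a Poisson process $\Pi$ with intensity $\lambda\otimes dv$, independent of $\beta$, such that
$$\mathbb P[\Pi^{1-2\varepsilon}\le\eta\le\Pi^{1+2\varepsilon}]\ge1-\mathbb ER/\varepsilon .$$

*Proof.* We may assume $\mathbb ER<\infty$. The variable $\eta$ takes countably many values. We work with its conditional law given $\beta$, and suppress $\beta$ until the last paragraph.

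For a finite counting measure $\xi$, let $|\xi|$ be its mass, $\xi!=\prod_z\xi(z)!$, and $J(\xi)=\xi!\,\mathbb P[\eta=\xi]$. By (4.1), for almost every $\beta$,
$$J(\xi+\delta_z)=\lambda(z)\rho_z(\xi)J(\xi)\qquad\text{for all }\xi,z. \tag{4.2}$$
In particular, the set $\{J>0\}$ is closed under removing points.

*Revealing the points gradually.* Give the points of $\eta$ independent uniform times in $(0,1)$. Let $\eta_t$ consist of the points with time at most $t$, and let $(\mathcal F_t)$ be the filtration of this process. The time-ordered list $(t_1,z_1),\dots,(t_k,z_k)$ of all points has density $J(\sum_i\delta_{z_i})$ with respect to Lebesgue and counting measure.

Consequently, a history up to time $t$ with $\eta_t=\xi$ has density
$$J_t(\xi)=\sum_\zeta J(\xi+\zeta)\frac{(1-t)^{|\zeta|}}{\zeta!},$$
where the term $\zeta$ corresponds to $\eta=\xi+\zeta$. This power series converges for $t\in(0,1]$, since $t^{|\xi|}J_t(\xi)/\xi!=\mathbb P[\eta_t=\xi]$. It satisfies
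$$J_1=J,\qquad J_0(0)=1,\qquad\partial_tJ_t(\xi)=-\sum_zJ_t(\xi+\delta_z).$$
For $\xi$ with $J(\xi)>0$, define
$$b_t(z,\xi)=\frac{J_t(\xi+\delta_z)}{\lambda(z)J_t(\xi)}=\mathbb E[\rho_z(\eta)\mid\eta_t=\xi],\qquad m_t(\xi)=\mathbb E[R\mid\eta_t=\xi].$$
The second expression for $b_t$ follows from (4.2). It implies $|b_t(z,\xi)-1|\le\varepsilon+m_t(\xi)$.

The function $m_t(\xi)$ is a ratio of convergent power series, so it is continuous in $t\in(0,1]$. Thus $m_t(\eta_t)=\mathbb E[R\mid\mathcal F_t]$ is a nonnegative right-continuous martingale with left limits $m_t(\eta_{t-})$. By Doob's inequality, with probability at least $1-\mathbb ER/\varepsilon$,
$$|b_t(z,\eta_{t-})-1|\le2\varepsilon\qquad\text{for all }t\in(0,1]\text{ and }z\in\Sigma. \tag{4.3}$$

*Embedding.* Take a Poisson process on $(0,1]\times\Sigma\times\mathbb R_+$ with intensity $dt\otimes\lambda\otimes dv$. Start from the empty configuration. When the current configuration is $\xi$, accept a point $(t,z,v)$ if $v\le b_t(z,\xi)$, and then add $\delta_z$ to $\xi$.

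In state $\xi$ the total acceptance rate is $-\partial_t\log J_t(\xi)$. So the probability of no acceptance during $(t',t]$ is $J_t(\xi)/J_{t'}(\xi)$. Put $t_0=0$ and $\xi_i=\sum_{j\le i}\delta_{z_j}$. The list of all accepted pairs $(t_i,z_i)_{i\le k}$ then has density
$$\prod_{i=1}^k\left[\frac{J_{t_i}(\xi_{i-1})}{J_{t_{i-1}}(\xi_{i-1})}\cdot\frac{J_{t_i}(\xi_i)}{J_{t_i}(\xi_{i-1})}\right]\cdot\frac{J_1(\xi_k)}{J_{t_k}(\xi_k)}=J(\xi_k).$$
These densities have total mass one. Hence there is no explosion, and the accepted process has the law of $(\eta_t)$.

Let $\Pi$ be the projection of the Poisson process to $\Sigma\times\mathbb R_+$. On the event (4.3), every point with $v\le1-2\varepsilon$ is accepted, and every accepted point has $v\le1+2\varepsilon$.

The construction is measurable in $\beta$, and it uses a Poisson process independent of $\beta$. Averaging over $\beta$ gives the required joint law of $(\eta,\beta,\Pi)$. Finally, sample $\Pi$ from its conditional law given the original pair $(\eta,\beta)$. ∎

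## 5. Proof of Theorem 1 and Corollary 2

### 5.1 A separating surface

Put $\ell=\lfloor s/20\rfloor\ge1$ and
$$V=\{x:\operatorname{dist}(x,B)\le10\ell\},\qquad U=\mathbb Z^d\setminus V,\qquad F=\{x\in V:x\text{ has a neighbour in }U\}.$$
The set $V$ is connected and infinite. The set $U$ is finite and contains $A$. We need three geometric facts.

**(G1)** *Each $a\in F$ satisfies $\operatorname{dist}(a,B)=10\ell$ and $10\ell\le\operatorname{dist}(a,A)\le2s$.*

The equality and the lower bound are immediate. For the upper bound, follow a path inside $Q(a,10\ell)$ from $B$ to $a$. By the definition of $B$, its first point outside $B$ is at distance less than $s$ from $A$.

**(G2)** *For $a\in F$, the set $K_a=V\cap Q(a,\ell)$ lies in $V\setminus B$ and has at least $\ell^d$ points.*

This holds by (G1), and because $a\in Q(b,10\ell)\subset V$ for some $b\in B$.

**(G3)** *If $x,y\in F$ are adjacent to the same component of $U$, then they are $*$-connected in $F$.*

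All outside neighbours of that component lie in $F$ and are joined to infinity within $V$. So (F4) applies.

### 5.2 Pieces and arms

Consider a transient path $w$, half-infinite or doubly infinite, that visits the finite set $B^c$. Take each maximal subpath of $w$ in $U$ that visits $A$, and keep the part from its first to its last visit to $A$. Call this part, modulo time reversal, a *piece*. Let $\Sigma$ be the countable set of possible pieces, and put
$$\Phi(w)=(\text{multiset of pieces of }w,\ \text{multiset of fragments of }w\text{ in }B).$$
Both multisets are finite. So $\Phi$ takes values in the additive monoid $\mathbb M$ of pairs of finite counting measures.

The map $\Phi$ has two properties that follow directly from its definition.

- **Cutting.** If $w$ is doubly infinite and $w_t\in V\setminus B$, then $\Phi(w)=\Phi((w_{t-j})_{j\ge0})+\Phi((w_{t+j})_{j\ge0})$. This uses that orientations are forgotten.
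- **Deleting the first point.** If a half-infinite path has $w_0,w_1\notin A\cup B$, then deleting $w_0$ does not change $\Phi(w)$.

Let $\nu_0$ be the finite measure obtained by restricting $\nu$ to trajectories that visit $B^c$. Set $\Lambda=u\,\Phi_*\nu_0$. Summing $\Phi$ over the trajectories of $\omega^u$ that visit $B^c$ gives a variable
$$\Xi=(\eta^u,\beta_0)$$
with the compound Poisson law $\Gamma$ of Section 3.

Let $\beta$ consist of $\beta_0$ and the trajectories of $\omega^u$ that stay in $B$. Those trajectories are independent of $\Xi$. The multiset $\omega_B^u$ is a function of $\beta$. The multiset $\omega_A^u$ is obtained from $\eta^u$ by splitting every piece into its fragments in $A$, which is an increasing map.

For $x\notin B$, let $\tau_x$ be the law of $\Phi(X)$ under $P_x$. Fix $a\in F$. By (G1) and the deletion property, $x\mapsto\tau_x(E)$ is harmonic on $Q(a,6\ell)$ for every measurable $E$. So (F3) gives the inequality of measures
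$$\tau_x\le C\tau_y\qquad\text{for }x,y\in Q(a,3\ell). \tag{5.1}$$

**Lemma 8.** There is $c_0=c_0(d)>0$ such that, for every $a\in F$, every convex combination $\tau$ of the measures $\tau_x$, $x\in Q(a,3\ell)$, is $\theta$-regular with $\theta=c_0us^{d-2}$.

*Proof.* Write $K=K_a$ and $L(w)=|K|^{-1}\#\{t:w_t\in K\}$. By (5.1), the cutting property and Lemma 4,
$$\tau^2\le\frac C{|K|}\sum_{v\in K}\tau_v^2=C\,\Phi_*(L\cdot\nu_0).$$
Hence $\tau^2=f\cdot\Lambda$, where $f\circ\Phi$ is at most $C/u$ times the conditional expectation of $L$ given $\Phi$ under the normalized measure $\nu_0$. By Jensen's inequality,
$$\int f^k\,d\Lambda\le C^ku^{1-k}\int L^k\,d\nu .$$
Order the $k$ visit times, and use Lemma 4, (F2) and (G2). This gives
$$\int L^k\,d\nu\le\frac{k!}{|K|^k}\sum_{v_1,\dots,v_k\in K}\ \prod_{i=1}^{k-1}g(v_i,v_{i+1})\le k!\,(C\ell^{2-d})^{k-1}.$$
Since $\ell\ge s/40$ and $k\le2(k-1)$ for $k\ge2$, condition (3.2) follows for small enough $c_0$. ∎

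### 5.3 The Papangelou intensity

Call $(x,y)\in F^2$ *admissible* if $x$ and $y$ are $*$-connected in $F$.

**Lemma 9.** For each admissible pair, $\tau_x\tau_y\Gamma$ has a density $\rho_{xy}$ with respect to $\Gamma$. For $0<\varepsilon\le1$,
$$\int\max_{(x,y)\text{ admissible}}(|\rho_{xy}-1|-\varepsilon)_+\,d\Gamma\le\frac{CN_s(A)^3}{\varepsilon\theta}e^{-c\varepsilon^2\theta}.$$

*Proof.* Let $\mathcal N\subset F$ be a maximal set with pairwise distances greater than $\ell$. By (G1), $n=|\mathcal N|\le CN_s(A)$. For each $x\in F$, choose $a(x)\in\mathcal N$ within distance $\ell$ of $x$.

Join two points of $\mathcal N$ when their distance is at most $3\ell$. Since $2\ell+1\le3\ell$, the points $a(x)$ and $a(y)$ lie in the same component of this graph whenever $(x,y)$ is admissible.

Let $a,b$ lie in one component, joined by a simple path $a=a_0,\dots,a_j=b$. For $x'\in Q(a,3\ell)$ and $y'\in Q(b,3\ell)$, consider the chain
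$$\tau_{x'},\ \tau_{a_0},\ \dots,\ \tau_{a_j},\ \tau_{y'} .$$
It has at most $n+1$ links. By Lemma 8, every convex combination of consecutive terms is $\theta$-regular. By (5.1), $\tau_{y'}\le C^{n+1}\tau_{x'}$, and $\tau_{x'}^2\Gamma\ll\Gamma$ by (3.1). So the density $\rho_{x'y'}$ exists. With $\varphi(t)=(|t-1|-\varepsilon)_+$, Proposition 5 gives
$$\int\varphi(\rho_{x'y'})\,d\Gamma\le\frac{Cn}{\varepsilon\theta}e^{-c\varepsilon^2\theta}. \tag{5.2}$$

Let $k_a(x,\cdot)$ be the exit distribution from $Q(a,2\ell)$ under $P_x$. It is supported in $Q(a,3\ell)$. For $x\in Q(a,\ell)$, harmonicity gives $\tau_x=\sum_{x'}k_a(x,x')\tau_{x'}$, and (F3) gives $k_a(x,\cdot)\le Ck_a(a,\cdot)$. Since $\varphi$ is convex and nonnegative, $\Gamma$-almost surely
$$\max_{x\in Q(a,\ell),\ y\in Q(b,\ell)}\varphi(\rho_{xy})\le C\sum_{x',y'}k_a(a,x')\,k_b(b,y')\,\varphi(\rho_{x'y'}).$$
Integrate using (5.2), and sum over the at most $n^2$ pairs $(a,b)$. ∎

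For $z\in\Sigma$ and $x,y\in F$, let $q_z(x,y)=\sum_\gamma(2d)^{-|\gamma|}$. Here $\gamma$ runs over the paths from $x$ to $y$ whose interior lies in $U$, visits $A$ and has piece $z$, and $|\gamma|$ is the number of steps. By (G3), $q_z$ is supported on admissible pairs.

Put $\mu(z)=\sum_{x,y}q_z(x,y)>0$, and let $n_z(w)$ be the number of pieces of $w$ equal to $z$. Removing an occurrence of such a $\gamma$ from $w$ leaves two arms whose $\Phi$-values add up to $\Phi(w)-(\delta_z,0)$. So Lemma 4 gives
$$\int n_z(w)\,h\big(\Phi(w)-(\delta_z,0)\big)\,\nu_0(dw)=\sum_{x,y}q_z(x,y)\,(\tau_x\tau_y)(h).$$
In particular $\mu(z)=\int n_z\,d\nu_0$. Every piece contains a visit to $A$, so $\mu(\Sigma)\le|A|$ by Lemma 4. The measure $\mu$ does not depend on $u$.

The Mecke formula now yields
$$\mathbb E\big[\eta^u(z)\,h(\eta^u-\delta_z,\beta_0)\big]=u\sum_{x,y}q_z(x,y)\,(\tau_x\tau_y\Gamma)(h)=u\mu(z)\,\mathbb E[\rho_z(\Xi)h(\Xi)],$$
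where
$$\rho_z=\frac1{\mu(z)}\sum_{x,y}q_z(x,y)\,\rho_{xy}.$$
By independence, the identity persists with $\beta$ in place of $\beta_0$. Thus (4.1) holds with $\lambda=u\mu$. Each $\rho_z$ is a convex combination of the $\rho_{xy}$ over admissible pairs, so Lemma 9 bounds $\mathbb ER$.

### 5.4 Conclusion

Let $0<\kappa\le1$. Apply Lemma 7 with $\kappa/2$ in place of $\varepsilon$, and rescale the second coordinate by $u$. We obtain a Poisson process $\Pi$ with intensity $\mu\otimes dv$, independent of $\beta$, such that
$$\Pi^{(1-\kappa)u}\le\eta^u\le\Pi^{(1+\kappa)u} \tag{5.3}$$
fails with probability at most
$$\min\Big\{1,\frac{CN_s(A)^3}{\kappa^2\theta}e^{-c\kappa^2\theta}\Big\}\le CN_s(A)\,e^{-c\kappa^2us^{d-2}}. \tag{5.4}$$
For the last inequality, take a cube root when $\kappa^2\theta\ge1$. When $\kappa^2\theta<1$, it holds by enlarging $C$.

Take $\kappa=\varepsilon/4$. The statement (5.3)–(5.4) also holds at the levels $(1\pm\varepsilon)u\ge u/2$, with the same law for $\Pi$. Given the process $\Pi$ constructed at level $u$, use fresh randomness to sample $\eta^-$ and $\eta^+$ from their conditional laws in these two further couplings. Then $\eta^\pm$ has the law of $\eta^{(1\pm\varepsilon)u}$, and the pair $(\eta^-,\eta^+)$ is independent of $\beta$.

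We have $(1+\kappa)(1-\varepsilon)\le1-\kappa$ and $(1-\kappa)(1+\varepsilon)\ge1+\kappa$. So, when all three couplings succeed,
$$\eta^-\le\Pi^{(1-\kappa)u}\le\eta^u\le\Pi^{(1+\kappa)u}\le\eta^+ .$$
Splitting pieces into their fragments in $A$ proves Theorem 1. ∎

For Corollary 2, let $\mathcal B$ be the event that the sandwich of Theorem 1 fails. Set
$$\mathcal G=\big\{\mathbb P[\mathcal B\mid\mathcal H]\le\mathbb P[\mathcal B]^{1/2}\big\}.$$
Markov's inequality gives $\mathbb P[\mathcal G^c]\le\mathbb P[\mathcal B]^{1/2}$, and $\mathbb P[\mathcal B]^{1/2}\le\delta$ for suitable constants. For increasing $[0,1]$-valued $f$,
$$f(\omega_A^-)-\mathbf 1_{\mathcal B}\le f(\omega_A^u)\le f(\omega_A^+)+\mathbf 1_{\mathcal B}.$$
Take conditional expectations, and use that $\omega_A^\pm$ are independent of $\mathcal H$. ∎

## 6. Proof of Theorem 3

In the coupling of Theorem 1, $D\le\mathbb P[\mathcal B\mid\mathcal I^u\cap B]$. This gives the upper bound. For the lower bound, we change the measure by forcing a sparse random subset of $B$ to be vacant.

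**Step 1: geometry.** Since $A$ is connected, we may assume that the first coordinates of its points are exactly $0,\dots,r$. Let $M=\lfloor r/(4s)\rfloor+1$.

For $0\le j<M$, start from a point of $A$ with first coordinate $4sj$ and move in the direction of the second coordinate vector. Let $y_j$ be the last point of this ray at distance at most $2s$ from $A$. Choose $x_j\in A$ with $|x_j-y_j|=2s$.

The cube $Q_j=Q(y_j,s)$ can be slid to infinity along the ray while staying at distance at least $s$ from $A$. Hence $Q_j\subset B$. By (F2) and $d\ge3$,
$$g(x_j,y)\ge cs^{2-d}\quad(y\in Q_j),\qquad\frac1{|Q_j|}\sum_{y\in Q_j}g(x,y)\le\frac{Cs^{2-d}}{1+|i-j|}\quad(x\in Q_i). \tag{6.1}$$

**Step 2: random obstacles.** Let $K_j=\{Y_1,\dots,Y_k\}$, where the $Y_l$ are independent and uniform in $Q_j$. Write $\mathbf E$ for expectation over these points, and $h_K(x)=P_x[H_K<\infty]$.

For an independent walk from $x_j$, let $\mathsf n=\sum_l\sum_t\mathbf 1\{X_t=Y_l\}$. By (6.1), its mean $\bar{\mathsf n}$ over the walk and the points is at least $cks^{2-d}$. Its second moment is at most
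$$2\sum_{l,l'}\mathbf E\big[g(x_j,Y_l)\,g(Y_l,Y_{l'})\big]\le C(1+ks^{2-d})\,\bar{\mathsf n}.$$
By Cauchy–Schwarz, $\mathbf Eh_{K_j}(x_j)\ge c_1\min\{1,ks^{2-d}\}$ for some $c_1=c_1(d)\in(0,1]$. Choose $\varepsilon_0=c_1/2$ and $k=\lceil2\varepsilon s^{d-2}/c_1\rceil$. Then
$$\mathbf Eh_{K_j}(x_j)\ge2\varepsilon. \tag{6.2}$$

From now on, constants may depend on $u_0$. Define
$$Z_j=\mathbf E\big[e^{u\operatorname{cap}K_j}\,\mathbf 1\{K_j\cap\mathcal I^u=\emptyset\}\big].$$
This is a nonnegative function of $\mathcal I^u\cap B$ with $\mathbb EZ_j=1$.

**Step 3: the bias.** The difference $\operatorname{cap}(K\cup\{x\})-\operatorname{cap}K$ is the $\nu$-mass of the trajectories that hit $x$ and miss $K$. By (F1) it is at most $p(1-h_K(x))$. Jensen's inequality and (6.2) therefore give
$$\mathbb E\big[Z_j\mathbf 1\{x_j\notin\mathcal I^u\}\big]\ge e^{-(1-2\varepsilon)up}.$$
Since $D\ge\mathbb P[x_j\notin\mathcal I^u\mid\mathcal I^u\cap B]-e^{-(1-\varepsilon)up}$, we obtain
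$$\mathbb E[Z_jD]\ge e^{-(1-2\varepsilon)up}-e^{-(1-\varepsilon)up}\ge c\varepsilon u. \tag{6.3}$$

**Step 4: second moments.** Let $K$ and $K'$ be independent, with the laws of $K_i$ and $K_j$. The quantity $\operatorname{cap}K+\operatorname{cap}K'-\operatorname{cap}(K\cup K')$ is the $\nu$-mass of the trajectories that hit both sets. By Lemma 4 it is at most $2\sum_{y\in K'}h_K(y)$.

We have $e^{2uh}\le1+Cuh$ for $h\in[0,1]$, and $h_K(y)\le\sum_{x\in K}g(x,y)$. Together with (6.1), these give
$$\mathbb E[Z_iZ_j]\le\mathbf E\Big[\Big(\frac1{|Q_j|}\sum_{y\in Q_j}e^{2uh_K(y)}\Big)^k\Big]\le\exp\Big(\frac{Cuk^2s^{2-d}}{1+|i-j|}\Big)\le\exp\Big(\frac t{1+|i-j|}\Big),$$
where $t=C(1+\varepsilon^2us^{d-2})$. For each $i$, at most $2t$ indices $j$ satisfy $1+|i-j|<t$. Hence $\bar Z=M^{-1}\sum_jZ_j$ satisfies
$$\mathbb E\bar Z^2\le e+2te^t/M.$$

Finally, use $0\le D\le1$, Cauchy–Schwarz and (6.3):
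$$\mathbb ED\ge\mathbb ED^2\ge\frac{(\mathbb E[\bar ZD])^2}{\mathbb E\bar Z^2}\ge c(\varepsilon u)^2\min\{1,Me^{-2t}\}.$$
Since $M\ge c(1+r/s)$, this proves Theorem 3. ∎

## References

[AP] C. Alves, S. Popov, *Conditional decoupling of random interlacements*, ALEA 15 (2018); arXiv:1508.03405.

[BGP] D. F. de Bernardini, C. Gallesco, S. Popov, *An improved decoupling inequality for random interlacements*, arXiv:1809.05594.

[BM] P. Brémaud, L. Massoulié, *Stability of nonlinear Hawkes processes*, Ann. Probab. 24 (1996).

[D1] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo, A. Teixeira, *A characterization of strong percolation via disconnection*, arXiv:2308.07920.

[D2] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo, A. Teixeira, *Phase transition for the vacant set of random walk and random interlacements*, arXiv:2308.07919.

[DP] J.-D. Deuschel, Á. Pisztora, *Surface order large deviations for high-density percolation*, Probab. Theory Related Fields 104 (1996), 467–482.

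[FPT] I. Flint, N. Privault, G. L. Torrisi, *Functional inequalities for marked point processes*, arXiv:1906.06456.

[GK] H.-O. Georgii, T. Küneth, *Stochastic comparison of point random fields*, J. Appl. Probab. 34 (1997).

[LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LO] G. Last, M. Otto, *Disagreement coupling of Gibbs processes with an application to Poisson approximation*, arXiv:2104.00737.

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[PR] S. Popov, B. Ráth, *On decoupling inequalities and percolation of excursion sets of the Gaussian free field*, arXiv:1307.2862.

[PT] S. Popov, A. Teixeira, *Soft local times and decoupling of random interlacements*, J. Eur. Math. Soc. 17 (2015), 2545–2593.

[S] A.-S. Sznitman, *Vacant set of random interlacements and percolation*, Ann. of Math. 171 (2010), 2039–2087.

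[T] Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013); arXiv:0711.1713.
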